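\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ep}{\mathrm e}

\title[Factorial valuations in residue classes]{An elementary proof of the weighted equidistribution of factorial prime valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Ma recently showed that the primes $n^a<p\le n^b$ with $v_p(n!)\equiv c\pmod h$ account for a proportion $(b-a)/h+o(1)$ of $\log(n!)$, for all fixed $h$, $c$ and $0\le a<b\le1$. We give a short proof from first principles. Vaughan's identity gives way to the sieve of Eratosthenes and a single bilinear sum with bounded coefficients, no exponential-sum estimate is quoted, and all power bands are treated at once by bounded convergence. The number-theoretic inputs are the estimates of Chebyshev and Mertens and Weyl's criterion.
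\end{abstract}
\maketitle

\section{Introduction and statements}

Let $v_p(n!)=\sum_{j\ge1}\lfloor n/p^j\rfloor$ be the exponent of the prime $p$ in $n!$, and let $F_n=\log(n!)$. The part of $F_n$ carried by the primes of an interval $J$ whose exponents lie in a set $A$ is
\[
 \Psi(n!,A;J)=\sum_{\substack{p\in J\\v_p(n!)\in A}}v_p(n!)\log p.
\]
Our purpose is to reprove the main theorem of Ma \cite{Ma}.

\begin{theorem}[Equidistribution in power bands]\label{thm:main}
Let $h\ge2$, $c\in\mathbb Z/h\mathbb Z$ and $0\le a<b\le1$ be fixed. As the integer $n$ tends to infinity,
\begin{equation}\label{eq:main}
 \Psi\bigl(n!,c+h\mathbb Z;(n^a,n^b]\bigr)
 =\left(\frac{b-a}{h}+o(1)\right)F_n.
\end{equation}
\end{theorem}

As in \cite{Ma}, this yields the formula conjectured by Berend and Harmse \cite[Conjecture~5.1]{BH}.

\begin{corollary}\label{cor:BH}
If $A$ is a fixed finite union of arithmetic progressions, of density $\delta(A)$, and $0\le a<b\le1$ are fixed, then
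\[
 \Psi\bigl(n!,A;(n^a,n^b]\bigr)=\bigl((b-a)\delta(A)+o(1)\bigr)F_n.
\]
\end{corollary}

Ma's proof bounds exponential sums over primes with phases $\sum_j t_jn/(hp^j)$, using Vaughan's identity and Arias de Reyna's higher-derivative estimate. Such sums were studied earlier by Sander \cite{Sa} and by Matom\"aki, Radziwi\l\l, Shao, Tao and Ter\"av\"ainen \cite[Proposition~1.12]{MRSTT}, in wider ranges and again through Vaughan's identity. Sander \cite{Sa2} also found the mass $\sum(\log p)/p$ of the primes $p\le n$ with $\{n/p\}>1/2$. None of these results is used below.

We keep the reduction to exponential sums but ask much less of them. Ma obtains a power saving for a sum with logarithmic weights, uniformly over subintervals and scales. It is enough to have the bound $o(P/\log P)$ for the unweighted sum over the whole of $(P,2P]$, at one scale $P=n^\theta$ at a time. For this it suffices to sieve out the primes up to $(\log P)^3$ and then remove the remaining composite numbers with a counting identity of Ramar\'e \cite{Ra}. An integration over $\theta$ finishes the proof.

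We write $\ep(t)=\exp(2\pi it)$ and use the following classical facts. For large $x$, the estimates of Chebyshev and Mertens give
\begin{equation}\label{eq:classical}
 \pi(x)\asymp\pi(2x)-\pi(x)\asymp\frac{x}{\log x},\qquad
 \sum_{p\le x}\frac{\log p}{p}=\log x+O(1).
\end{equation}
Weyl's criterion says that if, along a sequence of probability measures on $\mathbb R^r/\mathbb Z^r$, each Fourier coefficient at a nonzero frequency tends to zero, then the measure of each box tends to its volume.

\section{A differencing estimate}\label{sec:differencing}

Let $u_s$ be finitely many sequences of finite support, and let $|w(m)|\le1$, with $w$ supported on at most $X$ integers. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
 \Bigl|\sum_m w(m)\sum_s u_s(m)\Bigr|^2
 \le X\sum_{s,s'}\Bigl|\sum_m u_s(m)\overline{u_{s'}(m)}\Bigr|.
\end{equation}
We apply this to translates of a sequence here, and to dilates in Section~\ref{sec:primes}. The next lemma is a crude form of van der Corput's method (see \cite[Chapter~2]{GK}).

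\begin{lemma}[Sums over integers]\label{lem:vdc}
Let $k\ge1$ be an integer, $M\ge2$ and $0<T\le M^{k/2}$. Let $g$ be a smooth real function on an interval $I$ of length at most $M$, with $|g^{(d)}|\asymp TM^{-d}$ on $I$ for $1\le d\le k+1$. Then
\[
 S:=\sum_{m\in I}\ep(g(m))\ll M^{1-4^{-k}}+\frac MT,
\]
with a constant depending only on $k$ and the constants in the hypothesis.
\end{lemma}

\begin{proof}
If $T\le M^{3/4}$, then $S$ differs from $\int_I\ep(g)$ by $O(1+\int_I|g'|)=O(M^{3/4})$. Integration by parts bounds the integral by
\[
 \ll\sup_I\frac1{|g'|}+\int_I\frac{|g''|}{|g'|^2}\ll\frac MT.
\]
This settles in particular the case $k=1$, and we proceed by induction on $k$.

Let $k\ge2$ and $T>M^{3/4}$. Put $H=\lfloor\sqrt M\rfloor$ and $\sigma=4^{1-k}\le1/4$. For $1\le s<H$, the mean value theorem shows that $g(x+s)-g(x)$ satisfies the hypothesis on $I\cap(I-s)$, with $k-1$ in place of $k$ and $sT/M\le M^{(k-1)/2}$ in place of $T$. Its exponential sum $S_s$ is therefore $\ll M^{1-\sigma}+M^2/(sT)$.

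Now let $u_s(m)=\ep(g(m+s))\mathbf 1_I(m+s)$ for $1\le s\le H$. Then $HS=\sum_m\sum_s u_s(m)$, and only $O(M)$ values of $m$ contribute. By \eqref{eq:CS},
\[
 |S|^2\ll\frac{M^2}H+\frac MH\sum_{1\le s<H}|S_s|
 \ll M^{3/2}+M^{2-\sigma}+\frac{M^{5/2}\log M}{T}
 \ll M^{2-\sigma/2}.
\]
Since $\sigma/4=4^{-k}$, the induction is complete.
\end{proof}

\section{Reciprocal phases at a single scale}\label{sec:primes}

Fix $r\ge1$, a real $\theta$ with $1/(r+1)<\theta<1/r$, and a nonzero vector $(t_1,\ldots,t_r)\in\mathbb Z^r$. In this section $n$ is large, and constants may depend on these data and on $h$. Put
\[
 P=n^\theta,\qquad y=\sqrt{2P},\qquad f(x)=\frac nh\sum_{j=1}^r t_jx^{-j}.
\]
For integers $N$, let $u(N)=\ep(f(N))$ if $P<N\le2P$, and $u(N)=0$ otherwise.

\begin{lemma}[Dilates]\label{lem:dilates}
There is a fixed $\eta\in(0,1/8]$ such that, for integers $1\le q\le y$ and $\ell>q$,
\begin{equation}\label{eq:dilates}
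 \sum_m u(qm)\ll\frac{P^{1-\eta}}{q},\qquad
 \sum_m u(qm)\overline{u(\ell m)}\ll\frac{P^{1-\eta}}{\ell-q}.
\end{equation}
\end{lemma}

\begin{proof}
Let $j_0$ be the least index with $t_{j_0}\ne0$. Write $T=nP^{-j_0}=P^\tau$, so that $0<\tau<r$. Put $M=P/q\ge P^{1/3}$ and $k=6r$; then $T\le M^{k/2}$. We take $\eta=\min(\tau,4^{-k}/3)$.

For $1\le d\le k+1$, let $\phi_d(x)=x^df^{(d)}(x)$. This is $n$ times a fixed polynomial in $1/x$ whose lowest term has degree $j_0\ge1$. Hence $|\phi_d|\asymp T$ and $|\phi_d'|\asymp T/P$ on $[P,2P]$.

The first sum has phase $f(qx)$ on $(M,2M]$. Its $d$th derivative is $x^{-d}\phi_d(qx)$, of size $\asymp TM^{-d}$, so Lemma~\ref{lem:vdc} gives the bound $O(MP^{-\eta})$.

The second sum has phase $f(qx)-f(\ell x)$ on $(P/q,2P/\ell]$, and is empty unless $\ell-q<q$. In that case the mean value theorem gives
\[
 x^{-d}\,|\phi_d(qx)-\phi_d(\ell x)|\asymp\frac{T(\ell-q)}{q}\,M^{-d}
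\]
for the size of the $d$th derivative. Lemma~\ref{lem:vdc}, with $T(\ell-q)/q$ in place of $T$, bounds the sum by
\[
 \ll\frac{P^{1-\eta}}q+\frac{P}{T(\ell-q)}\ll\frac{P^{1-\eta}}{\ell-q}.\qedhere
\]
\end{proof}

\begin{theorem}[Sums over primes]\label{thm:primes}
We have
\[
 \sum_{P<p\le2P}\ep(f(p))\ll\frac{P}{(\log P)^{3/2}}.
\]
\end{theorem}

\begin{proof}
Let $z=(\log P)^3$ and $Q=\prod_{p\le z}p$, and let $\omega(N)$ count the primes in $(z,y]$ that divide $N$. Among the integers $N\in(P,2P]$ coprime to $Q$, the primes are those with $\omega(N)=0$. Each of the others can be written as $pm$, with $z<p\le y$, in exactly $\omega(N)$ ways. Therefore
\[
 \sum_p u(p)=\sum_{(N,Q)=1}u(N)-\sum_{(m,Q)=1}\ \sum_{z<p\le y}\frac{u(pm)}{\omega(pm)}.
\]
Here $\omega(pm)=1+\omega(m)$ unless $p\mid m$, and at most $\sum_{p>z}2P/p^2\ll P/z$ nonzero terms have $p\mid m$. With $w(m)=\mathbf 1_{(m,Q)=1}/(1+\omega(m))$, we obtain
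\begin{equation}\label{eq:sieve}
 \sum_p u(p)=\sum_{q\mid Q}\mu(q)\sum_m u(qm)
 -\sum_m w(m)\sum_{z<p\le y}u(pm)+O(P/z).
\end{equation}

For every $q$ we have $\sum_m u(qm)\ll P^{1-\eta}q^{-3/4}$. This follows from \eqref{eq:dilates} if $q\le y$, and from the trivial bound $2P/q\le2P^{7/8}q^{-3/4}$ if $q>y$. Also
\[
 \sum_{q\mid Q}q^{-3/4}=\prod_{p\le z}(1+p^{-3/4})\le\exp(4z^{1/4})=P^{o(1)}.
\]
So the first term on the right of \eqref{eq:sieve} is $O(P^{1-\eta/2})$.

In the second term, let $B_L$ be the contribution of $L<p\le2L$, for $L=z,2z,4z,\ldots$ below $y$. Only $m\le2P/L$ occur. Apply \eqref{eq:CS} to the sequences $m\mapsto u(pm)$. Each of the $O(L)$ diagonal terms is $O(P/L)$. By \eqref{eq:dilates}, the off-diagonal terms involving a given $p$ add up to $O(P^{1-\eta}\log P)$. Thus
\[
 |B_L|^2\ll\frac PL\bigl(P+LP^{1-\eta}\log P\bigr)=\frac{P^2}{L}+P^{2-\eta}\log P.
\]
Summing over the $O(\log P)$ values of $L$ gives
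\[
 \sum_L|B_L|\ll Pz^{-1/2}+P^{1-\eta/2}(\log P)^{3/2}\ll P(\log P)^{-3/2}.\qedhere
\]
\end{proof}

\section{Residue classes as unions of cubes}\label{sec:cubes}

For every prime $p$ and real $x\ge1$, put
\[
 E_n(p)=\mathbf 1_{v_p(n!)\equiv c\ (\mathrm{mod}\ h)}-\frac1h,\qquad
 D_n(x)=\sum_{x<p\le2x}E_n(p).
\]

\begin{lemma}[One scale]\label{lem:scale}
If $\theta\in(0,1)$ is fixed and $1/\theta\notin\mathbb Z$, then $D_n(n^\theta)=o(n^\theta/\log n)$.
\end{lemma}

\begin{proof}
Let $r=\lfloor1/\theta\rfloor$ and $P=n^\theta$. There are $\asymp P/\log P$ primes in $(P,2P]$. By Theorem~\ref{thm:primes} and Weyl's criterion, the points
\[
 (\xi_1,\ldots,\xi_r)=\left(\Bigl\{\frac n{hp}\Bigr\},\ldots,\Bigl\{\frac n{hp^r}\Bigr\}\right),\qquad P<p\le2P,
\]
become equidistributed in $[0,1)^r$ as $n\to\infty$. Since $p^{r+1}>n$,
\[
 v_p(n!)=\sum_{j=1}^r\Bigl\lfloor\frac n{p^j}\Bigr\rfloor\equiv\sum_{j=1}^r\lfloor h\xi_j\rfloor\pmod h.
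\]
The last sum lies in the class $c$ on exactly $h^{r-1}$ of the $h^r$ half-open cubes of side $1/h$ that partition $[0,1)^r$. The proportion of primes with $v_p(n!)\equiv c$ therefore tends to $1/h$.
\end{proof}

\section{Averaging over scales}\label{sec:average}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $W(x)=(\log(4x)-1)/x^2$ is positive for $x\ge1$ and has primitive $-\log(4x)/x$, so $\int_{p/2}^pW(x)\,dx=(\log p)/p$. A prime $p$ occurs in $D_n(x)$ exactly when $p/2\le x<p$. Interchanging sum and integral gives
\begin{equation}\label{eq:average}
 \sum_{n^a<p\le n^b}E_n(p)\frac{\log p}p=\int_{n^a}^{n^b}D_n(x)W(x)\,dx+O(1).
\end{equation}
Indeed, only primes in $(n^a,2n^a]\cup(n^b,2n^b]$ can have different weights on the two sides, and $\sum(\log p)/p=O(1)$ over these primes by \eqref{eq:classical}. The integral equals
\[
 \log n\int_a^b D_n(n^\theta)\,\frac{\log(4n^\theta)-1}{n^\theta}\,d\theta.
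\]
This integrand is bounded uniformly in $n$ and $\theta\in[0,1]$, because $|D_n(x)|\le\pi(2x)\ll x/\log(2x)$ for $x\ge1$. By Lemma~\ref{lem:scale}, it tends to zero for all $\theta$ outside a countable set. Bounded convergence shows that \eqref{eq:average} is $o(\log n)$. With Mertens' estimate, this means
\begin{equation}\label{eq:logmass}
 \sum_{\substack{n^a<p\le n^b\\v_p(n!)\equiv c\ (\mathrm{mod}\ h)}}\frac{\log p}p
 =\left(\frac{b-a}h+o(1)\right)\log n.
\end{equation}
Finally, $v_p(n!)=n/p+O(1+n/p^2)$ and $\sum_{p\le n}(1+n/p^2)\log p\ll n$. The left side of \eqref{eq:main} is thus $n$ times the left side of \eqref{eq:logmass}, up to $O(n)$. Since $F_n\sim n\log n$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:BH}]
Beyond some fixed $K$, the set $A$ coincides with a union of $h\delta(A)$ residue classes to a fixed modulus $h\ge2$. The primes with $v_p(n!)\le K$ contribute at most $K\sum_{p\le n}\log p=O(n)$. Now add \eqref{eq:main} over these classes.
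\end{proof}

\section*{Sources and scope of the argument}

The theorem, and its reduction to the phases $f$, are taken from \cite{Ma}. The treatment of primes by linear and bilinear sums is Vinogradov's, and for an elementary version of it see Daboussi and Rivat \cite{DR}. The weight $1/(1+\omega)$ is Ramar\'e's \cite{Ra}, and our handling of the resulting bilinear sum is close to that of Green \cite[Section~2]{Gr}. The factor $q^{-3/4}$ is an instance of Rankin's trick. What is offered here is the combination of these devices with an average over scales.

Theorem~\ref{thm:primes} is weaker than the corresponding power-saving bound in \cite{Ma}, but Theorem~\ref{thm:main} is obtained in full, including $a=0$ and $b=1$. The results on $P(x)=n!$ in \cite[Section~6]{Ma} depend on the exponential sums only through Theorem~\ref{thm:main}, so they follow as before.

\begin{thebibliography}{9}

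\bibitem{BH} D.~Berend and J.~E.~Harmse, \emph{On polynomial-factorial Diophantine equations}, Trans. Amer. Math. Soc. \textbf{358} (2006), 1741--1779.

\bibitem{DR} H.~Daboussi and J.~Rivat, \emph{Explicit upper bounds for exponential sums over primes}, Math. Comp. \textbf{70} (2001), 431--447.

\bibitem{GK} S.~W.~Graham and G.~Kolesnik, \emph{Van der Corput's method of exponential sums}, London Math. Soc. Lecture Note Ser. 126, Cambridge University Press, 1991.

\bibitem{Gr} B.~Green, \emph{A note on multiplicative functions on progressions to large moduli}, arXiv:1604.04481.

\bibitem{Ma} Ma Yicen, \emph{Weighted equidistribution of factorial prime valuations in fixed power bands}, arXiv:2609.37460.

\bibitem{MRSTT} K.~Matom\"aki, M.~Radziwi\l\l, X.~Shao, T.~Tao and J.~Ter\"av\"ainen, \emph{Singmaster's conjecture in the interior of Pascal's triangle}, arXiv:2106.03335.

\bibitem{Ra} O.~Ramar\'e, \emph{Arithmetical aspects of the large sieve inequality}, Hindustan Book Agency, New Delhi, 2009.

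\bibitem{Sa2} J.~W.~Sander, \emph{On a sum over primes}, Hardy--Ramanujan J. \textbf{17} (1994), 32--39.

\bibitem{Sa} J.~W.~Sander, \emph{On the order of prime powers dividing $\binom{2n}{n}$}, Acta Math. \textbf{174} (1995), 85--118.

\end{thebibliography}

\end{document}
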